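# A short proof of the Hérau–Hitrik–Sjöstrand theorem on the small eigenvalues of Kramers–Fokker–Planck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hérau, Hitrik and Sjöstrand proved that the exponentially small eigenvalues of operators of Kramers–Fokker–Planck type are real, determined their size, and obtained complete expansions in the generic case. We give a self-contained proof for their whole class of operators, including the spectral gap estimate. It uses a commutator argument, a linear recursion for polynomials, and the min–max principle. It needs no pseudodifferential calculus, differential forms, stable manifolds or eikonal equations.

## 1. The theorem

### Setting

Let $A=B+C$ be an invertible real $n\times n$ matrix with $B=B^T\ge0$ and $C=-C^T$. Let $P$ be the closure in $L^2(\mathbb R^n)$, from $C_c^\infty$, of
$$P=\sum_{j,k}A_{jk}(-h\partial_k+\partial_k\phi)(h\partial_j+\partial_j\phi).$$
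Put $b=C\nabla\phi$, $p_0=B\nabla\phi\cdot\nabla\phi$ and $\psi=p_0/(1+p_0)$. We assume the following.

* **(H1)** $\phi$ is a smooth Morse function, and its derivatives of order at least 2 are bounded. At infinity, $\phi\to+\infty$ and $\liminf|\nabla\phi|>0$.
* **(H2)** At each critical point $x_0$, no proper subspace containing $\operatorname{Ran}B$ is invariant under $C\phi''(x_0)$.
* **(H3)** For some $t_0>0$, the function $\int_{-t_0}^{t_0}\psi\circ\exp(tb)\,dt$ is bounded away from zero outside each neighbourhood of the critical set.
* **(H4)** There is a linear involution $\kappa$ that fixes every local minimum and satisfies $\phi\circ\kappa=\phi$ and $\kappa A\kappa^T=A^T$.

These conditions follow from the assumptions of [HHS]. In particular, (H2) is the first condition of their Hypothesis 2.6 restricted to the fibre over $x_0$, and (H3) is its third condition. We do not need their symmetry and sign assumptions at saddle points.

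The Kramers–Fokker–Planck (KFP) operator
$$y\cdot h\partial_x-\nabla V\cdot h\partial_y+\tfrac\gamma2(y-h\partial_y)\cdot(y+h\partial_y),\qquad \gamma>0,$$
corresponds to
$$\phi=V(x)+\tfrac12|y|^2,\qquad A=\tfrac12\begin{pmatrix}0&1\\-1&\gamma\end{pmatrix},\qquad \kappa(x,y)=(x,-y).$$
It satisfies all four conditions when $V$ satisfies (H1). Only (H3) needs a check. Along the flow, $\dot y=-\frac12\nabla V$ and $\ddot y=-\frac14V''y$. With $\rho=|y(0)|+|\dot y(0)|\asymp|\nabla\phi|$, we get $y(t)=y(0)+t\dot y(0)+O(\rho t^2)$. Hence $\max_\pm|y(\pm t)|\ge t\rho/4$ for small $t>0$, which gives (H3) since $p_0=\gamma|y|^2/2$.

### Labelling

List the local minima $m_1,\dots,m_{n_0}$ in order of nondecreasing $\phi$. Set $\sigma_1=\infty$. For $k\ge2$, let $\sigma_k$ be the least $\sigma$ such that $m_k$ is connected in $\{\phi\le\sigma\}$ to some $m_j$ with $j<k$. Let $E_k$ be the component of $\{\phi<\sigma_k\}$ containing $m_k$, and put $S_k=\sigma_k-\phi(m_k)>0$. Then
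$$m_j\in E_k\ \Longrightarrow\ j\ge k, \tag{1}$$
so $m_k$ minimises $\phi$ on $E_k$. The labelling of [HHS, §4.1] has this form once its minima are sorted by increasing $\phi$, with ties broken by decreasing saddle value.

A *saddle* is a critical point $s$ of index 1. It is *separating* if the two local components of $\{\phi<\phi(s)\}$ at $s$ belong to different global components. Let $\Sigma_k$ be the set of separating saddles on $\partial E_k$. We show in §4 that $A\phi''(s)$ has exactly one negative eigenvalue, which we denote by $-\omega_s$.

We use the following generic condition, taken from [LM, BLM].

* **(G)** Each $m_k$ is the only minimiser of $\phi$ on $E_k$, and the sets $\Sigma_k$ are pairwise disjoint.

It is implied by the generic assumption of [HHS, Theorem 1.2], and by their Hypothesis 5.1 in the corrected form given in [Mi, §2.1]. Under those assumptions each $\Sigma_k$, $k\ge2$, is a single point.

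**Theorem.** *Assume (H1)–(H4). There is $r>0$ such that, for small $h$, the spectrum of $P$ in $\{\operatorname{Re}\zeta\le 2rh\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity. They are real, and can be labelled so that $\mu_1=0$ and*
$$\mu_k=h\,l_k(h)\,e^{-2S_k/h},\qquad 2\le k\le n_0,$$
*with the following properties.*

**(a)** *$l_k(h)\asymp1$.*

**(b)** *Under (G), $l_k(h)\sim l_{k,0}+l_{k,1}h+\cdots$, where*
$$l_{k,0}=\sum_{s\in\Sigma_k}\frac{\omega_s}{\pi}\left(\frac{\det\phi''(m_k)}{|\det\phi''(s)|}\right)^{1/2}.$$

**(c)** *Without (G), each $l_k$ still has a complete expansion in integer powers of $h$, with $l_{k,0}>0$.*

Reality and (a) are Theorems 1.1 and 7.1 of [HHS]. Part (b) gives their Theorems 1.2 and 5.10. Part (c) includes the expansion in their Theorem 7.2. For KFP, $\omega_s=\frac14(\sqrt{\gamma^2+4v}-\gamma)$, where $-v$ is the negative eigenvalue of $V''$ at the saddle.

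Our constants agree with §§6–7 of [HHS]. The introduction of the arXiv version omits a factor 2 in the exponent of Theorem 1.1 and a factor $\frac12$ in the matrix of Theorem 1.2.

### Previous proofs and what is new

The reversible case was treated in [BEGK, BGK, HKN], and without genericity in [Mi]. The proof in [HHS] rests on the microlocal analysis of [HHS08], on WKB solutions for 1-forms, and on a twisted Hodge calculus.

The simplest previous route to complete expansions that we know is that of Bony, Le Peutrec and Michel [BLM], building on [LM]. It avoids forms, allows variable coefficients, and also gives (c). It imports the resolvent estimates of [HHS08], constructs a nonlinear phase from eikonal and transport equations, and analyses graded matrices. It does not assume (H4), and in its generality reality can fail [BM]. For kinetic models, Normand [No] and Delande [De] obtain the resolvent estimates by hypocoercivity and retain the WKB construction. Leading-order transition times are obtained probabilistically in [LRS].

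The contribution here is the proof. It simplifies each of the three stages.

1. **Spectral gap (§3).** One commutator lemma reduces the estimate to the textbook one for a Schrödinger operator. It covers the whole class (H1)–(H3) and replaces the input from [HHS08].
2. **Saddles (§4).** We keep the phase linear and add polynomial corrections. They exist because an injective endomorphism of a finite-dimensional space is surjective.
3. **Eigenvalues (§6).** One comparison of Rayleigh quotients gives (a) and (b). Graded matrices are needed only for (c).

Several ingredients have earlier sources. The indefinite form associated with $\kappa$ comes from [HHS], and averaging along the flow from [HHS08]. The commutator step follows the idea of Kohn [Ko], with the Witten Laplacian as reference operator as in [HN]. The error-function profile goes back to Kramers [Kr], and we glue it in the spirit of [LM, BLM]. Perturbing this profile and inserting it in a Rayleigh quotient was done formally by Talkner [Ta].

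We use only textbook results, and nothing proved in the research papers just cited.

## 2. Preliminaries

Put $\varepsilon=h/2$ and work in $\mathcal H=L^2(\nu)$, where $d\nu=(2\pi\varepsilon)^{-n/2}e^{-\phi/\varepsilon}dx$. Bounds are uniform as $\varepsilon\to0$, and $c$ denotes a positive constant that may change. An *expansion* is an asymptotic expansion in nonnegative integer powers of $\varepsilon$.

Write $D=\sqrt\varepsilon\,\nabla$, and $D_Y=Y\cdot D$ for a real vector field $Y$. Then
$$D_j+D_j^*=\varepsilon^{-1/2}\partial_j\phi,\qquad [D_j,D_k^*]=\partial_j\partial_k\phi. \tag{2}$$
Conjugation by $e^{-\phi/h}$ shows that $P$ is unitarily equivalent to $2hL$, where
$$L=-\varepsilon\operatorname{div}B\nabla+A\nabla\phi\cdot\nabla=\sum_{j,k}B_{jk}D_k^*D_j+X,\qquad X=b\cdot\nabla .$$
The operator $X$ is skew-symmetric, so $\operatorname{Re}\langle Lu,u\rangle=\|B^{1/2}Du\|^2$.

**$L$ is maximal accretive.** Let $L^\dagger=L-2X$ be its formal adjoint, and suppose $v\in\mathcal H$ satisfies $(1+L^\dagger)v=0$ in distributions. Since $B$ is constant, Friedrichs' lemma shows that the mollifications $v_\delta$ satisfy $(1+L^\dagger)v_\delta\to0$ in $L^2_{\rm loc}$. Pair with $\chi^2v_\delta$ for real $\chi\in C_c^\infty$, integrate by parts and let $\delta\to0$. This gives
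$$\|\chi v\|^2\le\int\big(|B^{1/2}D\chi|^2+|\chi X\chi|\big)|v|^2d\nu .$$
Take $\chi=\chi_0(x/t)$, with $\chi_0=1$ near 0, and let $t\to\infty$. Since $b$ grows at most linearly, dominated convergence gives $v=0$.

The same argument applies with $A^T$, so $L^*$ is the closure of $L^\dagger$. By (H4), $Ju=u\circ\kappa$ defines a self-adjoint unitary operator, and
$$L^*=JLJ. \tag{3}$$
By (H1), $\phi$ grows at least linearly. Hence the constant 1 is in the domain of $L$, and $L1=0$.

**The reference operator.** Let $W=\sum_jD_j^*D_j\ge0$ and $R=(1+W)^{-1}$. Conjugation turns $W$ into the Schrödinger operator
$$-\varepsilon\Delta+|\nabla\phi|^2/4\varepsilon-\Delta\phi/2 .$$
Its potential is bounded below and has polynomially bounded derivatives. It is therefore essentially self-adjoint, and its resolvent preserves the Schwartz space $\mathcal S$. Commutators involving $R$ are computed on $e^{\phi/2\varepsilon}\mathcal S$.

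We recall the standard harmonic approximation [CFKS, Chapter 11].

**Lemma 1.** *There is $c_0>0$ such that, for small $\varepsilon$, the spectral subspace of $W$ for $[0,c_0)$ has dimension at most $n_0$.*

*Proof.* Apply the IMS localisation formula with cutoffs to balls of radius $\varepsilon^{2/5}$ around the critical points. The error is $O(\varepsilon^{1/5})$. On the support of the exterior cutoff, the potential is at least $c\varepsilon^{-1/5}$. In each ball, the operator differs by $O(\varepsilon^{1/5})$ from a harmonic oscillator with eigenvalues
$$\sum_j\big((\alpha_j+\tfrac12)|\beta_j|-\tfrac12\beta_j\big),\qquad \alpha_j\in\{0,1,\dots\},$$
where the $\beta_j$ are the Hessian eigenvalues. Zero occurs only at a minimum, and then once. Thus $W\ge c_0$ on a subspace of codimension $n_0$. ∎

## 3. The spectral gap

**Lemma 2.** *Along a sequence $\varepsilon\to0$, let $u=u_\varepsilon\in C_c^\infty$ and $\tau=\tau_\varepsilon\in\mathbb R$ satisfy $\|u\|=1$ and $\|(L-i\tau)u\|\to0$. Then $\langle WRu,u\rangle\to0$.*

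*Proof.* Taking the real part of $\langle(L-i\tau)u,u\rangle$ gives $B^{1/2}Du\to0$.

Call a family of operators $T$ *admissible* if $T$, $[D_j,T]$ and $[D_j,T^*]$ are uniformly bounded. In that case $B^{1/2}DTu$ is bounded, so
$$\langle(X-i\tau)u,Tu\rangle=\langle(L-i\tau)u,Tu\rangle-\langle B^{1/2}Du,B^{1/2}DTu\rangle\to0 .$$
The same holds for $T^*$. Since $X-i\tau$ is skew-symmetric,
$$\langle[X,T]u,u\rangle\to0\quad\text{for every admissible }T. \tag{4}$$

*Step 1: $u$ concentrates at the critical points.* For a constant vector $e$, (2) gives
$$\|D_e^*v\|^2=\|D_ev\|^2+O(\|v\|^2). \tag{5}$$
Apply (2) and (5) to the columns $e$ of $B^{1/2}$. This yields $\int p_0|u|^2d\nu=O(\varepsilon)$, and hence $\int\psi|u|^2d\nu\to0$.

The functions $\psi_t=\psi\circ\exp(tb)$ have bounded gradient, locally uniformly in $t$, because $|\nabla p_0|=O(\sqrt{p_0})$ and $b$ is Lipschitz. Thus multiplication by $\int_0^t\psi_{t'}dt'$ is admissible. Its commutator with $X$ is $\psi_t-\psi$, so (4) gives $\int\psi_t|u|^2d\nu\to0$. Integrating in $t$ and using (H3), we see that the mass of $u$ outside any fixed neighbourhood of the critical set tends to zero.

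*Step 2: propagation by brackets.* Let $\mathcal H_\pm$ be the spaces with norms $\|v\|_\pm=\|(1+W)^{\pm1/2}v\|$. Consider vector fields $Y$ that are independent of $\varepsilon$ and bounded with all derivatives. By (5) and duality, $D_Y$ and $D_Y^*$ are bounded from $\mathcal H_+$ to $\mathcal H$ and from $\mathcal H$ to $\mathcal H_-$.

We have $[X,D_Y]=D_{[b,Y]}$, and the fields $[b,\partial_j]$ are bounded with all derivatives. Also $[D_j,W]=\sum_k(\partial_j\partial_k\phi)D_k$. Hence $[X,W]$ and $[D_j,W]$ are bounded from $\mathcal H_+$ to $\mathcal H_-$. Since $[\,\cdot\,,R]=-R[\,\cdot\,,W]R$,
$$R,\ [X,R],\ [D_j,R]\ \text{ are bounded from }\mathcal H_-\text{ to }\mathcal H_+. \tag{6}$$

Call $Y$ *good* if $\|D_Yu\|_-\to0$. Good fields form a vector space with three properties.

(i) Fields with values in $\operatorname{Ran}B$ are good, since $B^{1/2}Du\to0$.

(ii) Fields vanishing at all critical points are good. Indeed, $Y_ju\to0$ by Step 1, and $D_Yu=\sum_jD_j(Y_ju)-\sqrt\varepsilon(\operatorname{div}Y)u$.

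(iii) If $Y$ is good and compactly supported, then $Z=[b,Y]$ is good. To see this, take $T=D_Z^*RD_Y$. It is admissible by (6) and the identities
$$[D_j,D_Y]=\sqrt\varepsilon D_{\partial_jY},\qquad [D_j,D_Z^*]=\sqrt\varepsilon D^*_{\partial_jZ}+(\phi''Z)_j .$$
The Leibniz rule gives
$$\langle[X,T]u,u\rangle=\langle RD_Yu,D_{[b,Z]}u\rangle+\langle[X,R]D_Yu,D_Zu\rangle+\|D_Zu\|_-^2 .$$
The first two terms are $O(\|D_Yu\|_-)$, so (4) proves (iii).

*Step 3: conclusion.* Fix a critical point $x_0$ and a cutoff $\chi\in C_c^\infty$ equal to 1 near $x_0$ and to 0 near the other critical points. By (i), the subspace $\{e:\chi e\text{ is good}\}$ contains $\operatorname{Ran}B$. The field $[b,\chi e]+\chi C\phi''(x_0)e$ vanishes at all critical points. So (ii) and (iii) show that this subspace is invariant under $C\phi''(x_0)$. By (H2), it is $\mathbb R^n$.

Summing over $x_0$ and using (ii), we find that every constant field is good. By (6), $D_jRu=RD_ju+[D_j,R]u$ is bounded in $\mathcal H_+$. Therefore
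$$\langle WRu,u\rangle=\sum_j\langle D_jRu,D_ju\rangle\to0.\qquad∎$$

**Proposition 3.** *There is $r>0$ such that, for small $\varepsilon$, the spectrum of $L$ in $\{\operatorname{Re}\zeta\le r\}$ lies in the disc $\{|\zeta|<r\}$. The Riesz projection $\Pi$ for this disc has rank at most $n_0$, and*
$$\|f-\Pi f\|=O(\|Lf\|),\qquad f\in\operatorname{Dom}L. \tag{7}$$

*Proof.* Take fixed cutoffs with small disjoint supports, equal to 1 near the respective minima. Normalise them to obtain orthonormal functions $e_1,\dots,e_{n_0}$. Then $\|Le_k\|=O(e^{-c/\varepsilon})$. Let $\Pi_0$ be the orthogonal projection onto their span. We claim that, for some $r\in(0,\frac12]$ and all small $\varepsilon$,
$$\|(L+\Pi_0-\zeta)u\|\ge2r\|u\|\qquad(\operatorname{Re}\zeta\le0).$$

Otherwise, along a sequence $\varepsilon\to0$, there are unit vectors $u\in C_c^\infty$ and numbers $\zeta$ for which the left side tends to zero. Pairing with $u$ and taking real parts gives $\Pi_0u\to0$ and $\operatorname{Re}\zeta\to0$. Thus $u,e_1,\dots,e_{n_0}$ are asymptotically orthonormal, and Lemma 2 applies to each of them. The nonnegative form of $WR=W/(1+W)$ then tends to zero uniformly on the unit sphere of their span. This contradicts Lemma 1.

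Since $L+\Pi_0$ is maximal accretive, the claim and a Neumann series show that $G_\zeta=(L+\Pi_0-\zeta)^{-1}$ is holomorphic and uniformly bounded for $\operatorname{Re}\zeta\le r$. From $(L+\Pi_0-\zeta)\Pi_0=(1-\zeta)\Pi_0+L\Pi_0$ we get $G_\zeta\Pi_0=\Pi_0/(1-\zeta)+o(1)$. Inverting the factorisation $L-\zeta=G_\zeta^{-1}(1-G_\zeta\Pi_0)$ gives
$$(L-\zeta)^{-1}=(1-\Pi_0/\zeta)G_\zeta+o(1),\qquad \operatorname{Re}\zeta\le r,\quad|\zeta|\ge r .$$
Integration over $|\zeta|=r$ yields $\Pi=\Pi_0G_0+o(1)$. Hence $\Pi_0G_0$ is injective on $\operatorname{Ran}\Pi$, which proves the rank bound. Finally, (7) follows from
$$\Pi f-f=\frac1{2\pi i}\oint_{|\zeta|=r}(\zeta-L)^{-1}Lf\,\frac{d\zeta}\zeta.\qquad∎$$

## 4. The local problem at a saddle

Fix a saddle $s$ and put $H=\phi''(s)$.

Since $A+t$ is invertible for all $t\ge0$, we have $\det A>0$. So $\det(HA^T)<0$, and there are $\omega>0$ and a real vector $\xi\ne0$ with $HA^T\xi=-\omega\xi$. There is no other negative eigenvalue. Indeed, along $\dot v=HA^Tv$, the form $v\cdot H^{-1}v$ has derivative $2v\cdot Bv\ge0$. It is therefore nonpositive on the stable subspace, which must have dimension one.

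If $B\xi=0$, then $\xi^\perp$ contains $\operatorname{Ran}B$ and is invariant under $CH$, contrary to (H2). We may thus normalise $\xi$ by $\xi\cdot B\xi=\omega$. The relation $A^T\xi=-\omega H^{-1}\xi$ then gives $\xi\cdot H^{-1}\xi=-1$. Consequently
$$H_+=H+2\xi\xi^T\quad\text{satisfies}\quad\det H_+=|\det H|.$$
Since $H_+\ge H$ has at least $n-1$ positive eigenvalues, it is positive definite. On a sufficiently small ball $\Omega_s$ in Morse coordinates, we therefore have
$$\phi(x)-\phi(s)+(\xi\cdot(x-s))^2\ge c|x-s|^2. \tag{8}$$
We choose these balls pairwise disjoint. Write $x=s+\sqrt\varepsilon z$, and let $\eta_s$ be the indicator function of $\{\xi\cdot z>0\}$.

**Lemma 4.** *For every integer $K\ge1$ there is a smooth real function $q_s$ on $\Omega_s$, bounded with its first two derivatives by a power of $1/\varepsilon$, such that*
$$|\partial_z^\alpha(q_s-\eta_s)|^2e^{-(\phi-\phi(s))/\varepsilon}=O(e^{-c|z|^2})\qquad(|\alpha|\le2,\ \xi\cdot z\ne0), \tag{9}$$
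$$\int_{\Omega_s}|Lq_s|^2d\nu=O(\varepsilon^K)e^{-\phi(s)/\varepsilon},\qquad \int_{\Omega_s}|B^{1/2}Dq_s|^2d\nu=\Gamma_s(\varepsilon)e^{-\phi(s)/\varepsilon}. \tag{10}$$
*Here $\Gamma_s$ has an expansion with leading term $\frac{\omega}{2\pi}|\det H|^{-1/2}$.*

*Proof.* Taylor's formula gives
$$L=\sum_{j<K}\varepsilon^{j/2}L_j+O(\varepsilon^{K/2}|z|^{K+1})\cdot\nabla_z,\qquad L_0=-\operatorname{div}_zB\nabla_z+AHz\cdot\nabla_z .$$
For $j\ge1$, $L_j$ is a vector field whose coefficients are homogeneous polynomials of degree $j+1$. Put
$$q^{(0)}(z)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\xi\cdot z}e^{-t^2/2}dt,\qquad g(z)=\frac{e^{-(\xi\cdot z)^2/2}}{\sqrt{2\pi}} .$$
Our choice of $\xi$ gives $L_0q^{(0)}=0$ and
$$L_0(pg)=\big(L_0p+2(\xi\cdot z)B\xi\cdot\nabla p+\omega p\big)g .$$
Thus, for each $d$, $L_0$ preserves the finite-dimensional space of functions $pg$ with $p$ a real polynomial of degree at most $d$.

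*It is bijective on this space.* Suppose $L_0(pg)=0$. Since $2\pi g^2e^{-z\cdot Hz/2}=e^{-z\cdot H_+z/2}$ decays, we can integrate by parts:
$$0=\int L_0(pg)\,pg\,e^{-z\cdot Hz/2}dz=\int|B^{1/2}\nabla(pg)|^2e^{-z\cdot Hz/2}dz .$$
Hence $B\xi\cdot\nabla(pg)=0$, that is, $B\xi\cdot\nabla p=\omega(\xi\cdot z)p$. Comparing degrees gives $p=0$.

We can therefore solve, successively,
$$L_0q^{(j)}=-\sum_{i=1}^jL_iq^{(j-i)},\qquad q^{(j)}=p_jg,\qquad 1\le j<K,$$
with polynomials $p_j$. Set $q_s=\sum_{j<K}\varepsilon^{j/2}q^{(j)}$. The functions $\partial_z^\alpha(q_s-\eta_s)$ and $\varepsilon^{-K/2}Lq_s$ are bounded by a polynomial in $|z|$ times $g$. Together with (8), this proves (9) and the first part of (10).

By induction and uniqueness, $p_j(-z)=(-1)^{j+1}p_j(z)$. So $g^{-1}\nabla_zq_s$, written as a polynomial in $x-s$, contains only integer powers of $\varepsilon$. Laplace's method with the phase (8) now expands $\Gamma_s$ in integer powers. By dominated convergence,
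$$\Gamma_s\to(2\pi)^{-n/2}\int\frac\omega{2\pi}e^{-z\cdot H_+z/2}dz=\frac\omega{2\pi}|\det H|^{-1/2}.\qquad∎$$

## 5. Quasimodes

### The geometry of the wells

Let $k\ge2$. We need two observations.

**(T1)** *The set $\overline E_k\setminus\Sigma_k$ is open and closed in $\{\phi\le\sigma_k\}\setminus\Sigma_k$.*

To see this, apply the implicit function theorem or the Morse lemma at a point of $\partial E_k$. Locally, $\{\phi<\sigma_k\}$ is dense in $\{\phi\le\sigma_k\}$, and it is connected unless the point is a saddle. At a nonseparating saddle, both local components belong to $E_k$.

**(T2)** *For $s\in\Sigma_k$, the indicator of $\overline E_k$ agrees on $\{\phi\le\sigma_k\}\cap\Omega_s\setminus\{s\}$ with either $\eta_s$ or $1-\eta_s$.*

By (8), this set misses the hyperplane $\xi\cdot(x-s)=0$. It meets both sides, along the directions $\pm H^{-1}\xi$. Its two components therefore lie on opposite sides, and exactly one belongs to $\overline E_k$.

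Put $\iota_{sk}=1$ in the first case of (T2), $\iota_{sk}=-1$ in the second, and $\iota_{sk}=0$ if $s\notin\Sigma_k$. Set $v_k=e^{-\phi(m_k)/2\varepsilon}$ and $w_k=e^{-\sigma_k/2\varepsilon}$, so that $w_1=0$. Define the mass and energy matrices
$$M_{kl}=\frac{\nu(E_k\cap E_l)}{v_kv_l}\quad(k,l\ge1),\qquad Q_{kl}=\sum_s\iota_{sk}\iota_{sl}\Gamma_s\quad(k,l\ge2).$$
For convenience, put $Q_{11}=1$ and $Q_{1k}=Q_{k1}=0$ for $k\ge2$.

**Lemma 5.** *$M$ and $Q$ have expansions with positive definite leading terms. Under (G), $Q$ is diagonal, $M$ is diagonal up to $O(e^{-c/\varepsilon})$, and $M_{kk}\to(\det\phi''(m_k))^{-1/2}$.*

*Proof.* For $k\le l$, either $E_k\cap E_l=\emptyset$ or, by (1), $E_l\subset E_k$. Laplace's method gives the expansion of $M_{kl}$, and shows that it is exponentially small unless $E_l\subset E_k$ and $\phi(m_l)=\phi(m_k)$. The leading quadratic form is
$$\sum_j(\det\phi''(m_j))^{-1/2}\Big(\sum_kt_{jk}a_k\Big)^2,$$
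where $t_{jk}=1$ if $m_j$ is a minimiser of $\phi|_{E_k}$, and $t_{jk}=0$ otherwise. By (1), the matrix $(t_{jk})$ is triangular with unit diagonal. This proves the assertions about $M$.

For $Q$, it suffices to show that the matrix $(\iota_{sk})$ is injective. Suppose $\sum_l\iota_{sl}a_l=0$ for all $s$, and let $k\ge2$ be the first index with $a_k\ne0$. On $\{\phi\le\sigma_k\}$ consider
$$F=\sum_{l:\,\sigma_l=\sigma_k}a_l1_{\overline E_l}.$$
By (T1), $F$ is locally constant away from the separating saddles at level $\sigma_k$. By (T2), its jump across such a saddle is $\sum_l\iota_{sl}a_l=0$. After redefinition at these points, it is locally constant on the whole set. Hence $F(m_k)=F(m_j)$ for some $j<k$, by the definition of $\sigma_k$. But (1) gives $F(m_k)=a_k$ and $F(m_j)=0$, a contradiction.

Under (G), $Q$ is diagonal because the $\Sigma_k$ are disjoint. ∎

### Smoothing the indicator functions

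**Lemma 6.** *For $k\ge2$ there are real $f_k\in C_c^\infty$ such that*
$$\|f_k-1_{E_k}\|=O(\varepsilon^{-n/4}w_k),\qquad\|Lf_k\|=O(\varepsilon^{K/2}w_k),$$
$$\langle BDf_k,Df_l\rangle=w_kw_l\big(Q_{kl}+O(e^{-c/\varepsilon})\big).$$

*Proof.* By (T1), there is a smooth function $\chi:\mathbb R^n\setminus\Sigma_k\to[0,1]$ with bounded support, equal to 1 near $\overline E_k\setminus\Sigma_k$ and to 0 near $\{\phi\le\sigma_k\}\setminus\overline E_k$.

For $s\in\Sigma_k$, choose $\theta_s\in C_c^\infty(\Omega_s;[0,1])$ equal to 1 near $s$. Let $(q_{sk},\eta_{sk})$ be $(q_s,\eta_s)$ if $\iota_{sk}=1$, and $(1-q_s,1-\eta_s)$ otherwise. With sums over $\Sigma_k$, define
$$f_k=\Big(1-\sum\theta_s\Big)\chi+\sum\theta_sq_{sk}=\tilde\chi+\sum\theta_s(q_{sk}-\eta_{sk}).$$
Here $\tilde\chi=(1-\sum\theta_s)\chi+\sum\theta_s\eta_{sk}$ is bounded, compactly supported and independent of $\varepsilon$. By (T2), it equals $1_{E_k}$ on $\{\phi<\sigma_k\}$, and it is constant near each point of $\{\phi\le\sigma_k\}\setminus\Sigma_k$. The first estimate follows from this and (9).

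Let $\Omega'$ be an open neighbourhood of $\Sigma_k$ on which $\sum\theta_s=1$. We claim that, outside $\Omega'$,
$$|\partial^\alpha f_k|^2e^{-(\phi-\sigma_k)/\varepsilon}=O(e^{-c/\varepsilon}),\qquad|\alpha|=1,2 .$$
By compactness, it suffices to check this near each point $x\notin\Omega'$. If $\phi(x)>\sigma_k$, it holds because the derivatives grow at most like a power of $1/\varepsilon$. If $\phi(x)\le\sigma_k$, then $\tilde\chi$ is constant near $x$, and (9) applies with $|z|\ge c/\sqrt\varepsilon$.

By (9), the same bound holds for the derivatives of $q_s$ on $\Omega_s\setminus\Omega'$. Thus, up to errors $O(e^{-c/\varepsilon}w_k)$ in $\mathcal H$,
$$Df_k=\sum_s\iota_{sk}1_{\Omega_s}Dq_s,\qquad Lf_k=\sum_s\iota_{sk}1_{\Omega_s}Lq_s .$$
Now apply (10), noting that $\iota_{sk}\ne0$ implies $\phi(s)=\sigma_k$. ∎

## 6. Proof of the theorem

Fix $N\ge1$, take $K=2N+n$, and put $f_1=1$. By (3), both $L$ and $\Pi$ are symmetric for the Hermitian form
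$$[u,v]=\langle u,Jv\rangle .$$
Both also preserve real functions.

Since $\kappa$ preserves $\phi$ and fixes $m_k$, we have $J1_{E_k}=1_{E_k}$. By (7) and Lemma 6, the three functions $f_k$, $\Pi f_k$ and $J\Pi f_k$ are therefore all within $O(\varepsilon^{-n/4}w_k)$ of $1_{E_k}$. Moreover, $\|1_{E_k}\|\asymp v_k$, and $w_k/v_k$ is exponentially small. It follows that
$$[\Pi f_k,\Pi f_l]=v_kv_l\big(M_{kl}+O(e^{-c/\varepsilon})\big), \tag{11}$$
$$[L\Pi f_k,\Pi f_l]=\langle Lf_k,J\Pi f_l\rangle=\langle Lf_k,f_l\rangle+O(\varepsilon^Nw_kw_l).$$
The left side of the last line is symmetric in $k,l$. Symmetrising the right side removes $X$, and Lemma 6 gives
$$[L\Pi f_k,\Pi f_l]=w_kw_l\big(Q_{kl}+O(\varepsilon^N)\big). \tag{12}$$
Both sides vanish if $k=1$ or $l=1$.

**Number and reality.** By (11) and Lemma 5, the $\Pi f_k$ are linearly independent. By Proposition 3, they form a basis of $\operatorname{Ran}\Pi$, and $[\cdot,\cdot]$ is an inner product on that space. The restriction of $L$ is self-adjoint for this inner product. Its $n_0$ eigenvalues are therefore real.

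Put $d_k=w_k/v_k=e^{-S_k/h}$ and $\Lambda=\operatorname{diag}(d_k)$, with $d_1=0$. Since $M$ and $Q$ are uniformly positive definite, the errors in (11) and (12) are relative errors for the corresponding quadratic forms. By the min–max principle, the ordered small eigenvalues of $L$ agree, up to factors $1+O(\varepsilon^N)$, with the min–max values of
$$\frac{Q\Lambda a\cdot\Lambda a}{Ma\cdot a},\qquad a\in\mathbb R^{n_0}\setminus\{0\}. \tag{13}$$
Recall that the eigenvalues of $P$ are $2h$ times those of $L$.

**Proof of (a).** The quotient (13) is comparable to $|\Lambda a|^2/|a|^2$, whose min–max values are the numbers $d_k^2=e^{-2S_k/h}$.

**Proof of (b).** Under (G), the min–max values are $d_k^2Q_{kk}/M_{kk}$, up to exponentially small relative errors. For $k\ge2$, Lemmas 4 and 5 show that $2Q_{kk}/M_{kk}$ has an expansion whose leading term is the stated $l_{k,0}$.

Truncate these expansions at order $N$. The resulting finitely many numbers have a fixed order for small $\varepsilon$. So each ordered nonzero eigenvalue, divided by its exponential factor, is a polynomial in $\varepsilon$ plus $O(\varepsilon^N)$. The eigenvalues do not depend on $N$, and $N$ is arbitrary. This gives the complete expansions.

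**Proof of (c).** Reorder the indices so that $d_k$ is nondecreasing, and group equal values of $S_k$ into blocks. By Cholesky factorisation, write $Q=T_1^TT_1$ and $M^{-1}=T_2T_2^T$, with $T_1$ lower triangular and $T_2$ upper triangular. Both factors have expansions with invertible leading terms. The min–max values of (13) are the squared singular values of $T_1\Lambda T_2$.

Let $T_i'$ be the block diagonal part of $T_i$, which commutes with $\Lambda$. Let $\mathbf I$ stand for any matrix $I+O(e^{-c/\varepsilon})$. The ratio $d_k/d_l$ is exponentially small when $k<l$ lie in different blocks. Triangularity therefore gives
$$T_1\Lambda=\Lambda T_1'\,\mathbf I,\qquad\Lambda T_2=\mathbf I\,T_2'\Lambda .$$
A factor $\mathbf I$ can be moved past any bounded matrix with bounded inverse, so
$$T_1\Lambda T_2=\mathbf I\,T_1'T_2'\Lambda\,\mathbf I .$$
Up to exponentially small relative errors, the min–max values are thus $d_k^2$ times the eigenvalues of the corresponding block of $(T_1'T_2')^TT_1'T_2'$.

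Each block is symmetric and has an expansion with positive definite leading term. Truncating it changes its ordered eigenvalues by $O(\varepsilon^N)$. By Rellich's theorem [Ka, Theorem II.6.1], the eigenvalues of a real symmetric matrix polynomial can be chosen analytic near $\varepsilon=0$. We conclude as in (b). The coefficients $l_{k,0}$ are twice the eigenvalues of the limiting blocks. ∎

## References

[BEGK] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes I*, J. Eur. Math. Soc. 6 (2004), 399–424.

[BGK] A. Bovier, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes II*, J. Eur. Math. Soc. 7 (2005), 69–99.

[BLM] J.-F. Bony, D. Le Peutrec, L. Michel, *Eyring–Kramers law for Fokker–Planck type differential operators*, J. Eur. Math. Soc. 27 (2025), 4347–4398.

[BM] J.-F. Bony, L. Michel, *Real diffusion with complex spectral gap*, J. Spectr. Theory 14 (2024), 1383–1407.

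[CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.

[De] L. Delande, *Hypocoercivity and metastability of degenerate KFP equations at low temperature*, arXiv:2601.04784.

[HHS] F. Hérau, M. Hitrik, J. Sjöstrand, *Tunnel effect and symmetries for Kramers–Fokker–Planck type operators*, J. Inst. Math. Jussieu 10 (2011), 567–634; arXiv:1007.0838.

[HHS08] F. Hérau, M. Hitrik, J. Sjöstrand, *Tunnel effect for Kramers–Fokker–Planck type operators*, Ann. Henri Poincaré 9 (2008), 209–274.

[HKN] B. Helffer, M. Klein, F. Nier, *Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach*, Mat. Contemp. 26 (2004), 41–85.

[HN] F. Hérau, F. Nier, *Isotropic hypoellipticity and trend to equilibrium for the Fokker–Planck equation with a high-degree potential*, Arch. Ration. Mech. Anal. 171 (2004), 151–218.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

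[Ko] J. J. Kohn, *Pseudo-differential operators and hypoellipticity*, Proc. Sympos. Pure Math. 23 (1973), 61–69.

[Kr] H. A. Kramers, *Brownian motion in a field of force and the diffusion model of chemical reactions*, Physica 7 (1940), 284–304.

[LM] D. Le Peutrec, L. Michel, *Sharp spectral asymptotics for nonreversible metastable diffusion processes*, Probab. Math. Phys. 1 (2020), 3–53.

[LRS] S. Lee, M. Ramil, I. Seo, *Eyring–Kramers law for the underdamped Langevin process*, arXiv:2503.12610.

[Mi] L. Michel, *About small eigenvalues of the Witten Laplacian*, Pure Appl. Anal. 1 (2019), 149–206; arXiv:1702.01837.

[No] T. Normand, *Metastability results for a class of linear Boltzmann equations*, Ann. Henri Poincaré (2023); arXiv:2206.04492.

[Ta] P. Talkner, *Finite barrier corrections for the Kramers rate problem in the spatial diffusion regime*, Chem. Phys. 180 (1994).
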